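\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\MC}{\operatorname{MC}}

\title[Relative formality via the Koszul bimodule]
{The relative formality theorem via the Koszul bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the relative formality theorem of Cattaneo and
Felder for an arbitrary submanifold of a smooth manifold. The theorem is
deduced from the statement of Kontsevich's theorem for ordinary manifolds,
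using the Koszul complex of the normal bundle as a bimodule. The deduction
involves no graphs, no configuration spaces and no Fedosov resolutions.
The Hochschild--Kostant--Rosenberg and formality theorems for the shifted
conormal bundle, on which the original proof rests, come out as
consequences.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CF} Cattaneo and Felder extended Kontsevich's formality theorem
\cite{K} to a manifold $M$ with a submanifold $C$. Their result is an
$L_\infty$-quasiisomorphism from the Lie algebra $\T(M,C)$ of multivector
fields on the formal neighbourhood of $C$ to the completed differential
graded Lie algebra (DGLA) $\hat\D(A)$ of multidifferential operators on
$A=\Gamma(C,\wedge NC)$. It turns a Poisson structure on $M$ into an
$A_\infty$-deformation of $A$, and is the basis of their quantisation of
coisotropic submanifolds. To prove it they go through Kontsevich's
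construction again in the presence of odd variables. This requires a graded
Hochschild--Kostant--Rosenberg (HKR) theorem, a graded sum over graphs with
the signs of all boundary terms in Stokes' formula, and a globalisation by
Fedosov resolutions. The formality theorem for differential graded
manifolds \cite{LSX} is also obtained by globalising the graded local
formula.

We show here that the construction does not have to be repeated. Let $B$ be
the algebra of fibrewise polynomial functions on $NC$. The Koszul complex
of $NC$ is an $A$--$B$-bimodule, and the multidifferential cochains of the
resulting triangular matrix algebra form a DGLA $\G$ with two projections
\[
\D(A)\longleftarrow\G\longrightarrow\D(B).
\]
Both are quasiisomorphisms, see Proposition \ref{p-proj}. This can be
checked in a chart, because the differential is linear over $C^\infty(C)$.
Four kinds of explicit cocycles then show that the induced map on
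cohomology is the Fourier transform of \cite{CF}, see Proposition
\ref{p-cocycles}. Finally $\D(B)$, which contains no odd variables, has a
formality morphism that is homogeneous under dilations of the fibres, see
Proposition \ref{p-hom}. We lift it to $\G$, project to $\D(A)$ and
complete. The result is Theorem \ref{t-main}, which is the theorem of
\cite{CF} with the same first Taylor component.

The one substantial result that we quote is Kontsevich's theorem for
ordinary manifolds, Theorem \ref{t-K}. It is the case $C=M$, so any proof
must either quote it or prove it again. We use only its statement, for the
total space of $NC$, and assume no locality, equivariance or vanishing
property of the higher Taylor components. The passage to odd variables and
to the formal neighbourhood is proved in full below.

The idea of comparing the Hochschild complexes of Koszul dual algebras
through a bimodule is due to Keller \cite{Ke}. The closest earlier work is
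that of Shoikhet \cite{Sh}, who studied the diagram above for a vector
space, that is, when $C$ is a point, and identified the map on cohomology
by a computation with graphs. Calaque, Felder, Ferrario and Rossi
\cite{CFFR} treated pairs of linear subspaces. In these two papers the
formality morphisms on both sides are given, and the aim is to compare
them. Liao and Seol \cite{LS} proved a version of Keller's theorem for
Hochschild complexes defined by direct sums, and the two steps in our proof
of Proposition \ref{p-proj} correspond to their two hypotheses. What we add
is the multidifferential version over an arbitrary vector bundle, the
identification of the Fourier transform by cup products, and the use of the
diagram to construct the relative formality morphism. We do not rely on
the results of these papers.

\medskip
\noindent{\bf Conventions.}
Vector spaces are real and graded, $|a|$ is the degree of $a$,
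$V[1]^j=V^{j+1}$, and the Koszul sign rule is in force. Submanifolds are
embedded and closed; the latter can always be arranged by shrinking $M$.
The signs in the Gerstenhaber bracket, the HKR map and the Fourier
transform are those of \cite{CF}.

\section{Multivector fields and multidifferential operators}

\subsection{Hochschild cochains}
Let $(G,d)$ be a differential graded algebra. A \emph{cochain} of arity
$n\geq0$ is a linear map $\phi\colon G[1]^{\otimes n}\to G$, and a general
cochain is a finite sum of homogeneous ones. Thus $|\phi|$ is the arity
plus the degree of the corresponding multilinear map on $G$. We write
$[g_1|\dots|g_n]$ for the elements of the tensor coalgebra
$\bigoplus_nG[1]^{\otimes n}$. Its coproduct and the product of $G$ define
the associative cup product $\cup$ of cochains.

Let $\tau\colon G[1]\to G$ be the identity, a cochain of degree $1$. Each
cochain $\phi$ determines a unique coderivation $\bar\phi$ of the tensor
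coalgebra with $\tau\bar\phi=\phi$. The commutator of coderivations gives
the Gerstenhaber bracket \cite{St}
\[
[\phi,\psi]=\phi\bar\psi-(-1)^{(|\phi|-1)(|\psi|-1)}\psi\bar\phi .
\]
The cochain $m=d\tau+\tau\cup\tau$ satisfies $[m,m]=0$. So the cochains,
graded by $|\phi|-1$, form a DGLA with differential $\delta=[m,\cdot\,]$.
Explicitly,
\begin{equation}\label{e-delta}
\delta\phi=d\phi+\tau\cup\phi-(-1)^{|\phi|}\phi\cup\tau
+(-1)^{|\phi|}\phi\bar m .
\end{equation}
This formula shows that $\delta$ is also a derivation of the cup product.
For a derivation $X$ of the graded algebra $G$, and for $c\in G$ viewed as
a cochain of arity $0$, it gives
\begin{equation}\label{e-low}
\delta(X\tau)=[d,X]\tau,\qquad \delta c=dc-(-1)^{|c|}\ad_c\tau ,
\end{equation}
where $\ad_c$ is the graded commutator with $c$.

\subsection{The HKR map and Kontsevich's theorem}
Let $O$ be a graded commutative algebra with $d=0$. The DGLA $\D(O)$ of
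\emph{multidifferential operators} is spanned by the cochains
\begin{equation}\label{e-diff}
c\cup D_1\tau\cup\dots\cup D_n\tau ,
\end{equation}
where $c\in O$ and each $D_i$ is a possibly empty composition of
derivations. The \emph{multivector fields} form the graded Lie algebra
$\T(O)=S_O(\Der(O)[-1])[1]$, with the Schouten bracket and zero
differential. The HKR map $\varphi\colon\T(O)\to\D(O)$ is given by
$\varphi(c)=c$ on $O$, by $\varphi(X)=X\tau$ on derivations, and on
products of elements of these two kinds by
\begin{equation}\label{e-HKR}
\varphi(\gamma_1\cdots\gamma_n)=\frac1{n!}\sum_{\sigma\in S_n}
\pm\,\varphi(\gamma_{\sigma(1)})\cup\dots\cup\varphi(\gamma_{\sigma(n)}),
\end{equation}
with Koszul signs. This is well defined since $O$ is central for the cup
product.

\begin{thm}[Kontsevich \cite{K}; see also \cite{D}]\label{t-K}
For every ordinary smooth manifold $N$ the map
$\varphi\colon\T(C^\infty(N))\to\D(C^\infty(N))$ is a quasiisomorphism of
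complexes, and it is the first Taylor component of an $L_\infty$-morphism.
\end{thm}

\subsection{The algebras of a vector bundle}\label{s-bundle}
Let $E\to C$ be a vector bundle and set
\[
A=\Gamma(C,\wedge E),\qquad B=\bigoplus_{j\geq0}\Gamma(C,S^jE^*),\qquad
K=A\otimes_{C^\infty(C)}B .
\]
These graded commutative algebras have a second grading, the
\emph{weight}, which does not affect signs. Sections of $E$ have degree
$1$ and weight $-1$, and sections of $E^*$ have degree $0$ and weight $1$.
Multivector fields and multidifferential operators inherit both gradings.

A \emph{chart} is an open subset of $C$, not necessarily connected, with
coordinates $x^i$, a frame $\theta_\alpha$ of $E$ and the dual frame
$y^\alpha$. It is standard that finitely many such charts cover $C$. Using
cut-off functions, one sees that a local cochain is multidifferential if
and only if in each of them it is a finite sum of terms \eqref{e-diff}
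whose $D_i$ are monomials in the partial derivatives.

Choose a connection $\nabla$ on $E$. For $u\in\Gamma(E^*)$,
$v\in\Gamma(E)$ and $Y\in\Gamma(TC)$, the contractions $\iota_u,\iota_v$
and the covariant derivative $\nabla_Y$ are derivations of $K$ that
preserve $A$ and $B$. The first vanishes on $B$ and the second on $A$. The
algebra $\T(B)[-1]$ is the graded symmetric algebra over $C^\infty(C)$ of
the module spanned by the $u,\iota_v,\nabla_Y$. The same holds for
$\T(A)[-1]$ with $\iota_u,v,\nabla_Y$. The \emph{Fourier transform}
$F\colon\T(B)\to\T(A)$ of \cite{CF}, which goes back to \cite{R}, is the
isomorphism of $C^\infty(C)$-algebras given by
\[
F(u)=\iota_u,\qquad F(\iota_v)=-v,\qquad F(\nabla_Y)=\nabla_Y .
\]
It preserves degree and weight. We need nothing else about it.

\subsection{Completions}\label{s-compl}
If $V$ is graded by degree and weight, let $\hat V$ consist, in each
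degree, of the formal series $\sum_{w\geq w_0}v_w$ with $v_w$ of weight
$w$ and $w_0\in\mathbb Z$ arbitrary. Multilinear maps that preserve weight
extend to completions, since only finitely many terms contribute to each
weight. Identities between such maps persist, and completion commutes with
cohomology.

This recovers the completions of \cite{CF}. A homogeneous $\phi\in\D(A)$
of weight $w$ has arity $|\phi|+w$. So in each degree $\hat\D(A)$ is the
direct product, over all arities, of the spaces of multidifferential
operators. Next let $E=NC$ be the normal bundle of $C\subset M$, identified
with a tubular neighbourhood, and let $I(C)$ be the vanishing ideal of $C$.
Write $\T(M)=\T(C^\infty(M))$. Taylor expansion along the fibres gives
\[
\T(M,C):=\varprojlim\T(M)/I(C)^n\T(M)\simeq\hat\T(B),
\]
because the weight of a monomial multivector field differs from the degree
in $y$ of its coefficient by at most the rank of $E$.

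\section{The Koszul bimodule}

\subsection{A triangular algebra}
Let $W=-\sum_\alpha\theta_\alpha y^\alpha\in K$. It is minus the identity
section of $E\otimes E^*$, so it is globally defined and parallel. It has
degree $1$ and weight $0$, and $W^2=0$. Consider the algebra of triangular
matrices
\[
G=\begin{pmatrix}A&K\\0&B\end{pmatrix}=A\oplus K\oplus B ,
\]
with the differential $d$ that vanishes on $A$ and $B$ and is left
multiplication by $W$ on $K$. We split $\tau=\tau_A+\tau_K+\tau_B$
accordingly.

Let $\K^{p,q}$ be the space of maps
$A[1]^{\otimes p}\otimes K[1]\otimes B[1]^{\otimes q}\to K$ that are
restrictions of elements of $\D(K)$, and set
\[
\G=\D(A)\oplus\bigoplus_{p,q\geq0}\K^{p,q}\oplus\D(B).
\]
We regard the elements of $\G$ as cochains of $G$, extending them by zero
to all other tensor products of the summands $A,K,B$. The space $\G$
contains $m$ and is closed under cup products. By the Leibniz rule it is
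also closed under the compositions $\phi\bar\psi$. Hence it is a DGLA,
graded by weight. The projections
\[
\pi_A\colon\G\to\D(A),\qquad\pi_B\colon\G\to\D(B)
\]
preserve weights, cup products, compositions and $m$. In particular they
are surjective morphisms of DGLAs.

\subsection{The two projections}

\begin{proposition}\label{p-proj}
The kernels of $\pi_A$ and $\pi_B$ are acyclic. Thus both projections are
quasiisomorphisms.
\end{proposition}

\begin{proof}
By \eqref{e-delta}, $\delta$ commutes with restriction to open sets and
with multiplication of the values of a cochain by a function on $C$.
Therefore primitives found in the charts of a finite cover can be glued
with a partition of unity, and we may assume that $C$ is a chart.

Consider a cocycle in $\ker\pi_B=\D(A)\oplus\bigoplus\K^{p,q}$,
homogeneous in degree and weight. On both summands we denote by $p$ and
$q$ the numbers of arguments from $A$ and from $B$.

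\smallskip
\emph{Step 1: removing the arguments from $B$.}
The part of $\delta$ that does not preserve $q$ raises it by one. It is
\[
\delta'\phi=(-1)^{|\phi|}(\phi\bar m'-\phi\cup\tau_B),\qquad
m'=(\tau_K+\tau_B)\cup\tau_B .
\]
The right $B$-module $K=\R[\theta]\otimes B$ is free, where $\R[\theta]$
is the exterior algebra with constant coefficients. We use the usual
contraction of its bar complex. This is the operator $\kappa$ of degree
$-1$ that acts on the letter from $K$ by
\[
[\lambda b]\mapsto(-1)^{|\lambda|-1}[\lambda|b],\qquad
\lambda\in\R[\theta],\quad b\in B .
\]
In $\bar m'\kappa+\kappa\bar m'$ the term that multiplies $\lambda$ and
$b$ back together is the identity, and the others cancel in pairs. For
$\phi\in\K^{p,q}$ with $q\geq1$ we also have
$(\phi\cup\tau_B)\kappa=-\phi\kappa\cup\tau_B$. So
$h\phi=(-1)^{|\phi|-1}\phi\kappa$ satisfies
\[
\delta'h\phi+h\delta'\phi=\phi\qquad(q\geq1).
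\]
Moreover $h\phi$ is multidifferential. Indeed, suppose that a term of
$\phi$ applies the monomials $D$ and $D'$ to the argument from $K$ and to
the first argument from $B$. Then $D(\lambda)D'(b)$ vanishes if $D$
contains some $\partial_x$ or $\partial_y$, and equals $DD'(\lambda b)$
otherwise.

The component $\phi$ of our cocycle with the largest $q$ is
$\delta'$-closed. If $q\geq1$, subtracting $\delta h\phi$ lowers the
largest $q$. After finitely many such steps the cocycle lies in the
subcomplex $\N$ of $\delta'$-closed elements with $q=0$.

\smallskip
\emph{Step 2: $\N$ is acyclic.}
An element of $\K^{p,0}$ is $\delta'$-closed when it is $B$-linear in its
last argument, that is, when no $\partial_x$ or $\partial_y$ acts on this
argument. Let $P=\R[y,\partial_\theta]$, a graded commutative algebra of
operators on $K$. The cup product then identifies
\[
\N=\D(A)\otimes_\R(\R\oplus P\tau_K).
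\]
On $\N$ the differential is the sum of a part $\delta_0$ that preserves
$p$ and a part that raises $p$. By \eqref{e-delta}, for $\psi\in\D(A)$ and
$X\in P$,
\[
\delta_0\psi=-(-1)^{|\psi|}\psi\cup\tau_K,\qquad
\delta_0(\psi\cup X\tau_K)=(-1)^{|\psi|}\psi\cup[d,X]\tau_K .
\]
Since $[d,\partial_{\theta_\alpha}]=-y^\alpha$ and $[d,y^\alpha]=0$, the
complex $P$ is a Koszul complex, with cohomology $\R\cdot1$. Thus
$(\N,\delta_0)$ is the tensor product of a graded vector space with the
acyclic cone of $\R\to P$, and is acyclic.

The component with the smallest $p$ of a cocycle in $\N$ is
$\delta_0$-closed, hence of the form $\delta_0\chi$. Subtracting
$\delta\chi$ raises the smallest $p$ and preserves degree and weight. For
a monomial in $\N$, the sum of degree and weight is its arity plus its
degree in $y$, and so is at least $p$. Hence the process ends with the
zero cocycle.

\smallskip
For $\ker\pi_A$ we exchange left with right and $p$ with $q$. In Step~1 we
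now have $\delta'\phi=\tau_A\cup\phi+(-1)^{|\phi|}\phi\bar m'$ with
$m'=\tau_A\cup(\tau_A+\tau_K)$. We write $K=A\otimes\R[y]$ and let
$\kappa$ act by $[a\lambda]\mapsto(-1)^{|a|-1}[a|\lambda]$. Then
$(\tau_A\cup\phi)\kappa=\tau_A\cup\phi\kappa$ for $p\geq1$, and the same
formula for $h$ gives a multidifferential contraction. In Step~2 we get
$\N=(\R\oplus P\tau_K)\otimes_\R\D(B)$ with $P=\R[\theta,\partial_y]$, and
\[
\delta_0\psi=\tau_K\cup\psi,\qquad
\delta_0(X\tau_K\cup\psi)=[d,X]\tau_K\cup\psi .
\]
As $[d,\partial_{y^\alpha}]=\theta_\alpha$, this $P$ is a polynomial de
Rham complex, again with cohomology $\R\cdot1$. The process ends because
$q\leq|\phi|$ for every nonzero monomial $\phi\in\N$.
\end{proof}

\subsection{Cocycles and the Fourier transform}

\begin{proposition}\label{p-cocycles}
There is a linear map $Z_1\colon\T(B)\to\G$, preserving degree and weight,
such that
\[
\delta Z_1=0,\qquad\pi_BZ_1=\varphi,\qquad\pi_AZ_1=\varphi\circ F .
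\]
\end{proposition}

\begin{proof}
A derivation $X$ of $K$ that preserves $A$ and $B$ acts entrywise as a
derivation of $G$. Let $c=\operatorname{diag}(a,b)\in G$ have degree
$|X|+1$. Both $[d,X]$ and $\ad_c$ vanish on the diagonal. On $K$ they are
left multiplication by $(-1)^{|c|}X(W)$ and by $a-b$, respectively. So by
\eqref{e-low} the cochain $z=X\tau+c\in\G$ is a cocycle whenever
\[
X(W)=a-b .
\]
For each generator $\gamma$ of the algebra $\T(B)[-1]$, the following
table gives a solution:
\[
\begin{array}{c|ccc|c}
\gamma&X&a&b&F(\gamma)\\ \hline
f\in C^\infty(C)&0&f&f&f\\
u&\iota_u&0&u&\iota_u\\
\iota_v&\iota_v&-v&0&-v\\
\nabla_Y&\nabla_Y&0&0&\nabla_Y
\end{array}
\]
The resulting cocycle $z_\gamma$ has the degree and weight of $\gamma$,
and satisfies $\pi_Bz_\gamma=\varphi(\gamma)$ and
$\pi_Az_\gamma=\varphi(F\gamma)$.

Choose a basis of the real vector space $\T(B)$ consisting of products
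$\gamma_1\cdots\gamma_n$ of generators. Let $Z_1$ send such a product to
the graded symmetrisation of $z_{\gamma_1}\cup\dots\cup z_{\gamma_n}$.
This is a cocycle because $\delta$ is a derivation of the cup product. Its
projections are as claimed by \eqref{e-HKR}, since $\pi_A$, $\pi_B$ and
$F$ are multiplicative.
\end{proof}

\section{The relative formality theorem}

\subsection{$L_\infty$-morphisms}
We recall the standard description of $L_\infty$-morphisms as
Maurer--Cartan elements; see \cite{DSV} for background. Put
$\mathfrak t=\T(B)$. For a DGLA $(\mathfrak g,\delta)$ the space
\[
L(\mathfrak g)=\prod_{n\geq1}L_n(\mathfrak g),\qquad
L_n(\mathfrak g)=\Hom(S^n(\mathfrak t[1]),\mathfrak g),
\]
is a DGLA with $[L_i,L_j]\subset L_{i+j}$. Its differential is
$\delta+\partial$, where $\partial\colon L_n\to L_{n+1}$ comes from the
bracket of $\mathfrak t$. An $L_\infty$-morphism
$\mathfrak t\to\mathfrak g$ is an element $U=\sum U_n$ of degree $1$ for
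which
\[
\MC(U)=(\delta+\partial)U+\tfrac12[U,U]
\]
vanishes. It is a quasiisomorphism if $U_1$ is one. Every $U$ of degree
$1$ satisfies the Bianchi identity
\begin{equation}\label{e-Bianchi}
(\delta+\partial)\MC(U)+[U,\MC(U)]=0 .
\end{equation}
Each $\xi\in L(\mathfrak g)$ of degree $0$ acts on $L_\infty$-morphisms by
the gauge transformation
\begin{equation}\label{e-gauge}
U\mapsto U-\sum_{j\geq0}\frac{\ad_\xi^{\,j}}{(j+1)!}
\bigl((\delta+\partial)\xi+[U,\xi]\bigr).
\end{equation}

\subsection{A homogeneous version of Kontsevich's theorem}
To pass to completions we need a morphism that preserves weights. Any
formality morphism can be corrected to have this property. The reason is
the classical fact that the cohomology of a Lie algebra with an inner
grading is concentrated in weight zero \cite{F}.

\begin{proposition}\label{p-hom}
There is a weight-preserving $L_\infty$-quasiisomorphism
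$V\colon\T(B)\to\D(B)$ with $V_1=\varphi$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{t-K} to the total space of $E$. The DGLAs $\T(B)$
and $\D(B)$ consist of the multivector fields and operators on $E$ with
fibrewise polynomial coefficients. Taking the weight $w$ term of the Taylor
expansion along the zero section exhibits the weight $w$ part of
$\varphi\colon\T(B)\to\D(B)$ as a retract of the HKR map of $E$. So this
map and its completion are quasiisomorphisms. The composition
\[
\T(B)\hookrightarrow\T(C^\infty(E))\longrightarrow\D(C^\infty(E))
\longrightarrow\hat\D(B)
\]
of the inclusion, Kontsevich's morphism and Taylor expansion is an
$L_\infty$-morphism $V$ with $V_1=\varphi$. In particular $\varphi$
respects brackets up to coboundaries. Hence the $\delta$-cohomology of
$L(\hat\D(B))$ is $L(\hat{\mathfrak t})$, and
$\partial_\varphi=\partial+[\varphi,\cdot\,]$ induces on it the
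Chevalley--Eilenberg differential $d_{\mathrm{CE}}$ of $\mathfrak t$ with
coefficients in $\hat{\mathfrak t}$.

We write $\psi^{(k)}$ for the part of a multilinear map $\psi$ that raises
the weight by $k$. Let $n\geq2$ and suppose that $V_1,\dots,V_{n-1}$
preserve weights. Put $\Omega=V_n-V_n^{(0)}$. The parts of nonzero weight
of the components $n$ and $n+1$ of $\MC(V)=0$ read
\[
\delta\Omega=0,\qquad
\partial_\varphi\Omega=-\delta\bigl(V_{n+1}-V_{n+1}^{(0)}\bigr).
\]
So the class $\omega\in L_n(\hat{\mathfrak t})$ of $\Omega$ is a
$d_{\mathrm{CE}}$-cocycle with $\omega^{(0)}=0$.

The bracket with the Euler field
$e=\sum y^\alpha\partial_{y^\alpha}\in\mathfrak t$ multiplies each
homogeneous element by its weight. By Cartan's formula,
$d_{\mathrm{CE}}\,i_e+i_e\,d_{\mathrm{CE}}$ is therefore multiplication by
$k$ on cochains of weight $k$, where $i_e$ is insertion of $e$. Thus
\[
\omega=d_{\mathrm{CE}}\,\eta,\qquad
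\eta=\sum_{k\neq0}\frac1k\,i_e\omega^{(k)}\in L_{n-1}(\hat{\mathfrak t}).
\]
The sum makes sense, since on homogeneous arguments it only rescales the
terms of the series $i_e\omega$. Setting $\xi_{n-1}=\varphi\circ\eta$, we
obtain
\[
\delta\xi_{n-1}=0,\qquad\Omega=\partial_\varphi\xi_{n-1}+\delta\xi_n
\]
for some $\xi_n\in L_n(\hat\D(B))$. For $\xi=\xi_{n-1}+\xi_n$ the element
$(\delta+\partial)\xi+[V,\xi]$ equals $\Omega$ plus terms in $L_j$ with
$j>n$. So the gauge transformation \eqref{e-gauge} fixes
$V_1,\dots,V_{n-1}$ and replaces $V_n$ by $V_n^{(0)}$.

We do this for $n=2,3,\dots$. Each Taylor component changes only finitely
many times, and the limit is a weight-preserving $L_\infty$-morphism. It
sends homogeneous arguments to homogeneous elements, so it takes values in
$\D(B)$.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Cattaneo--Felder]\label{t-main}
Let $C$ be a submanifold of a smooth manifold $M$, and let
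$A=\Gamma(C,\wedge NC)$. Then the composition
\[
\T(M,C)\simeq\hat\T(B)\xrightarrow{\;F\;}\hat\T(A)
\xrightarrow{\;\varphi\;}\hat\D(A)
\]
is the first Taylor component of an $L_\infty$-quasiisomorphism
$U\colon\T(M,C)\to\hat\D(A)$.
\end{thm}

\begin{proof}
Take $E=NC$. We lift the morphism $V$ of Proposition \ref{p-hom} along
$\pi_B$ to a weight-preserving $L_\infty$-morphism $Z\colon\T(B)\to\G$,
starting from the map $Z_1$ of Proposition \ref{p-cocycles}.

Let $n\geq2$. Suppose that weight-preserving lifts $Z_1,\dots,Z_{n-1}$ of
$V_1,\dots,V_{n-1}$ solve the first $n-1$ components of the Maurer--Cartan
equation. Choose any weight-preserving lift $Z_n$ of $V_n$, and let $\rho$
be the $n$th component of $\MC(Z_1+\dots+Z_n)$. Then $\delta\rho=0$ by
\eqref{e-Bianchi}, and $\pi_B\rho=0$ because $\MC(V)=0$. By Proposition
\ref{p-proj} we have $\rho=\delta\chi$ for a weight-preserving
$\chi\in L_n(\ker\pi_B)$. Replacing $Z_n$ by $Z_n-\chi$ solves the $n$th
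component and completes the induction.

Now $U=\pi_A\circ Z$ is a weight-preserving $L_\infty$-morphism
$\T(B)\to\D(A)$ with $U_1=\varphi\circ F$. Since $\pi_B$ and
$\pi_BZ_1=V_1$ are quasiisomorphisms, so is $Z_1$. Since $\pi_A$ is one, so
is $U_1$. By \ref{s-compl}, $U$ extends to an $L_\infty$-quasiisomorphism
$\hat\T(B)\to\hat\D(A)$.
\end{proof}

\noindent{\bf Remark.}
The proof shows that $\varphi\colon\T(A)\to\D(A)$ is a quasiisomorphism,
which is the HKR theorem for the supermanifold $E^*[1]$. It also shows that
$F$ does not depend on the connection, since the HKR maps identify it with
$H(\pi_A)H(\pi_B)^{-1}$. In a chart $F$ is the substitution
$y\mapsto\partial_\theta$, $\partial_y\mapsto-\theta$, which preserves the
brackets of generators. So $U\circ F^{-1}$ is a formality morphism for
$E^*[1]$, with or without completion.

\medskip
\noindent{\bf Remark.}
The higher components of $U$ are obtained recursively. The argument does
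not give the local expansion in graphs constructed in the appendix of
\cite{CF}, which is not part of the statement of the theorem.

\end{document}
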